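\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[framemethod=tikz]{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vW}{\vc{W}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\XX}{\mathcal{X}}
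\newcommand{\LL}{\mathcal{L}}
\newcommand{\ThB}{\Theta_{\rm B}}
\newcommand{\ThU}{\Theta_{\rm U}}

\mdfdefinestyle{MyFrame}{linecolor=black,outerlinewidth=1pt,roundcorner=5pt,
innertopmargin=\baselineskip,innerbottommargin=\baselineskip,
innerrightmargin=10pt,innerleftmargin=10pt}

\title{Infinite dimensional attractors for compressible fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study a viscous, compressible and heat conducting fluid between two rigid plates of prescribed temperature, driven by a smooth force and a smooth heat source. We show that the classical principle of finitely many asymptotic degrees of freedom fails for every such fluid. Given any $k$, time--periodic driving terms that are bounded in $C^k$ and arbitrarily small in $L^3$ produce attractors of arbitrarily large topological dimension. A single non--periodic choice, with the same bounds, produces a trajectory attractor of infinite topological dimension. The solutions involved are free of vacuum and stay uniformly close to a constant state. The proof rests on an echo in the density, which amplifies perturbations of arbitrarily small length scale.
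\end{abstract}

\tableofcontents

\section{Introduction}
\label{i}

How many degrees of freedom does a compressible fluid retain in the long run? We examine this question in the layer $\Omega=\mathbb{T}^2\times(0,1)$. The density $\vr$, the temperature $\vt$ and the velocity $\vu$ are governed by the Navier--Stokes--Fourier system:

\begin{mdframed}[style=MyFrame]
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0, \label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr,\vt)&=\Div\mathbb{S}+\vr\nabla G+\vr\vc{f}, \label{i2}\\
\partial_t(\vr e)+\Div(\vr e\vu)-\Div(\kappa(\vt)\nabla\vt)&=\mathbb{S}:\nabla\vu-p\Div\vu+\vr Q, \label{i3}\\
\vu|_{\partial\Omega}=0,\qquad \vt|_{x_3=0}=\ThB,&\qquad \vt|_{x_3=1}=\ThU. \label{i4}
\end{align}
\end{mdframed}

\noindent Here $p$ is the pressure, $e=e(\vr,\vt)$ the internal energy, $G=-gx_3$ the gravitational potential, $\vc{f}(t,x)$ a volume force, $Q(t,x)$ a heat source, and
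\[
\mathbb{S}=\mathbb{S}(\vt,\nabla\vu)=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb{I}\Big)+\eta(\vt)\Div\vu\,\mathbb{I}.
\]

The case $\vc{f}=0$, $Q=0$ is the compressible Rayleigh--B\'enard problem. Feireisl and \'Swierczewska-Gwiazda \cite{FSG} proved that it has a compact trajectory attractor, formed by the bounded solutions defined for all $t\in\R$. This attractor is a single point when $g$ and $\ThB-\ThU$ are small, see Feireisl, Lu and Sun \cite{FLS}, and it is studied numerically in \cite{FLSY}. Attractors of barotropic flows with time dependent forces go back to \cite{F00}, see also \cite{FP}. None of these works estimates the size of a nontrivial attractor.

For incompressible fluids such estimates are classical. They start with Foias and Prodi \cite{FoPr}; see Constantin et al.\ \cite{CFMT} for regular three dimensional flows, and Foias, Manley and Temam \cite{FMT} for the B\'enard problem. The bounds involve only the size of the force. In particular, for the planar Navier--Stokes system with a time dependent force, all time sections of the set of bounded entire solutions obey one and the same bound, see Chepyzhov and Vishik \cite{CV}. For compressible flows, Hoff and Ziane \cite{HZ} obtained finite dimensional attractors in one space dimension. The related problem of data assimilation is treated in \cite{F26}, \cite{FN}. We know of no published result on the dimension of compressible attractors in three space dimensions. There are two obstacles:

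\begin{itemize}
\item The density is not smoothed. Its oscillations are damped by the pressure, which is enough for compactness, but the rate of damping does not grow with the frequency.
\item The difference of two solutions is driven by the term $\vv\cdot\nabla\vr$, where $\vv$ is the difference of the velocities. No bound for $\nabla\vr$ is available on the attractor.
\end{itemize}

We show that these obstacles are real, and that no general theory of the incompressible type exists. For every fluid and every $k$ we prove the following.

\begin{itemize}
\item {\bf No bound on the dimension.} There are time--periodic $(\vc{f},Q)$, in a fixed bounded subset of $C^k$ and as small as we please in $L^\infty(\R;L^3)$, whose attractors have arbitrarily large topological dimension.
\item {\bf Infinite dimensional attractor.} For one non--periodic pair $(\vc{f},Q)$ with the same bounds, the trajectory attractor has infinite topological dimension.
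\end{itemize}

The mechanism is as follows. A tiny density pattern $\beta$ is created and stirred until its gradient is large. A weak velocity field then displaces it by $\xi$, which adds $-\xi\cdot\nabla\beta$ to the density. The stirring is reversed and the pattern is removed. What remains is an amplified record of $\xi$, which we call the echo. Further stirring turns the echo into a dipole, and the velocity induced by this dipole displaces the next pattern. The loop fits into an arbitrarily small ball, so that arbitrarily many copies of it run side by side.

Several ingredients are borrowed. The echo is modelled on the plasma echo, cf.\ Mouhot and Villani \cite{MV}. Correcting signs by a transversal shear is the device of the stretch--fold--shear dynamo of Bayly and Childress \cite{BC}. Selecting a good flow by averaging over phases is inspired by Rowan \cite{Ro}. Producing large deformations of a small set from small perturbations near a hyperbolic point is familiar in smooth dynamics, cf.\ Turaev \cite{Tu}. The estimates use the effective viscous flux of Hoff \cite{Ho} and Lions \cite{Li}, the splitting of the velocity of Sun, Wang and Zhang \cite{SWZ}, and a computation from the theory of the Cosserat spectrum, cf.\ Mikhlin \cite{Mi}.

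Our examples need time dependent driving terms. We do not decide whether the attractor of the unforced problem of \cite{FSG} has finite dimension, nor do we address the uniqueness of its invariant measure.

Section \ref{w} contains the hypotheses, and Section \ref{M} the main results. Section \ref{P} gives estimates near a stirred uniform state. The driving terms are defined in Section \ref{S} and the echo is analyzed in Section \ref{A}. The lower bounds on the dimension are deduced in Section \ref{L}.

\section{Principal hypotheses, regular solutions}
\label{w}

\subsection{Constitutive relations}

We normalize the mean density to $1$ and fix a temperature $\Theta>0$. Only values of $(\vr,\vt)$ near $(1,\Theta)$ will occur. In that region we suppose that $p,e,\mu,\eta,\kappa$ are smooth, that Gibbs' relation $\vt Ds=De+pD(1/\vr)$ holds for some entropy $s$, and that
\begin{equation}\label{w1}
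\partial_\vr p>0,\qquad \partial_\vt e>0,\qquad \mu>0,\qquad \eta\ge0,\qquad \kappa>0.
\end{equation}
This covers the ideal gas and every smooth fluid of the class considered in \cite{FSG}. By Gibbs' relation, \eqref{i3} can be written as
\begin{equation}\label{w2}
\vr\,\partial_\vt e\,(\partial_t\vt+\vu\cdot\nabla\vt)-\Div(\kappa\nabla\vt)=\mathbb{S}:\nabla\vu-\vt\,\partial_\vt p\Div\vu+\vr Q.
\end{equation}
A bar denotes the value at $(1,\Theta)$. We put
\[
\nu=\tfrac43\bar\mu+\bar\eta,\qquad \LL=\bar\mu\Delta+(\nu-\bar\mu)\nabla\Div,\qquad c=\bar p_\vr/\nu .
\]
The letter $c$ is reserved for this number, the damping rate of density oscillations.

\subsection{Regular solutions}

We write $H^1=W^{1,2}$, and $W^{2,1}_{10}$ for the space of functions with $\partial_t$ and $\nabla^2$ in $L^{10}$. The latter embeds in $C([0,T];C^{1,\alpha}(\Ov\Omega))$ for $\alpha<\frac12$.

\begin{mdframed}[style=MyFrame]
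\begin{Definition}\label{D1}
A continuous triple $(\vr,\vt,\vu)$ on $\R\times\Ov\Omega$ is an \emph{entire regular solution} if, for some $\alpha>0$ and locally in time,
\[
\vr\in L^\infty(C^\alpha),\qquad \vu\in L^\infty(C^{1,\alpha}),\qquad \partial_t\vu\in L^{10},\qquad \vt\in W^{2,1}_{10},
\]
equations \eqref{i1}, \eqref{i2} hold in the sense of distributions, and \eqref{w2}, \eqref{i4} hold almost everywhere.
\end{Definition}
\end{mdframed}

The velocity of such a solution is Lipschitz in $x$. Therefore the renormalized continuity equation holds, and the balances of energy and entropy are equalities. Regular solutions are thus weak solutions in the sense of \cite{FSG}, with the terms due to $\vc{f}$ and $Q$ added.

We use the following local theory, see Solonnikov \cite{So}, Kotschote \cite[Theorem 2.1]{Ko}, and also \cite{ABCF}. Let $\vc{f},Q$ be smooth. Let the initial data satisfy $\vr\in W^{1,10}$, $(\vt,\vu)\in W^{9/5,10}$ and \eqref{i4}, with $(\vr,\vt)$ near $(1,\Theta)$. Then there is a unique \emph{strong solution}
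\[
\vr\in C([0,T];W^{1,10}(\Omega)),\qquad (\vt,\vu)\in W^{2,1}_{10}((0,T)\times\Omega),
\]
and $T>0$ is bounded below in terms of the norms of the data. The proof alternates between the transport equation and two linear parabolic equations, and is unaffected by horizontal periodicity. We also use the Schauder and $L^p$ estimates for the Lam\'e system in divergence form \cite{GM}, and maximal $L^p$ regularity for the corresponding parabolic problems \cite{DHP}.

\subsection{Trajectories and dimension}

Let $\mathcal{T}=C_{\rm loc}(\R;C(\Ov\Omega;\R^5))$, a metrizable space. For $\mathcal{K}\subset\mathcal{T}$, the \emph{section} $\mathcal{K}(t)\subset C(\Ov\Omega;\R^5)$ is the set of values taken at time $t$. As in \cite{FSG}, the \emph{trajectory attractor} $\mathcal{A}$ is the set of entire weak solutions of mass $|\Omega|$ and bounded energy. For periodic data, $\mathcal{A}(0)$ plays the role of the attractor of the period map.

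We shall find compact sets $\mathcal{K}\subset\mathcal{T}$ contained in $\mathcal{A}$. On a compact set all weaker Hausdorff topologies coincide, so the choice of topology on $\mathcal{A}$ is immaterial. The symbol $\dim$ denotes the covering dimension. It is a lower bound for the Hausdorff and the fractal dimension in any metric.

\section{Main results}
\label{M}

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf No bound on the dimension}]\label{T1}
Assume \eqref{w1}. Let an integer $k\ge2$ and $\ep>0$ be given. There are positive constants $\ep_0,C_0,a_0$ such that the following holds whenever
\begin{equation}\label{M0}
|\ThB-\Theta|+|\ThU-\Theta|+|g|\le\ep_0 .
\end{equation}
For every $d$ there is a smooth time--periodic pair $(\vc{f},Q)$ with
\begin{equation}\label{M1}
\|(\vc{f},Q)\|_{C^k(\R\times\Ov\Omega)}\le C_0,\qquad \sup_{t\in\R}\|(\vc{f},Q)(t)\|_{L^3(\Omega)}\le\ep,
\end{equation}
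and a compact set $\mathcal{K}\subset\mathcal{T}$ of entire regular solutions with
\begin{equation}\label{M2}
\int_\Omega\vr\,\D x=|\Omega|,\qquad |\vr-1|+|\vt-\Theta|+|\vu|\le\ep\ \mbox{ in }\R\times\Omega,
\end{equation}
such that
\[
\dim\mathcal{K}(0)\ge\max\{d,\exp(a_0T_{\rm per})\},
\]
where $T_{\rm per}$ is the period.
\end{Theorem}
\end{mdframed}

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf Infinite dimensional attractor}]\label{T2}
Under the hypotheses of Theorem \ref{T1}, there is a smooth pair $(\vc{f},Q)$ satisfying \eqref{M1}, and a compact set $\mathcal{K}\subset\mathcal{T}$ of entire regular solutions satisfying \eqref{M2}, such that
\[
\dim\mathcal{K}=\infty,\qquad \limsup_{t\to-\infty}\dim\mathcal{K}(t)=\infty .
\]
In particular, the trajectory attractor $\mathcal{A}$ has infinite topological dimension.
\end{Theorem}
\end{mdframed}

\begin{Remark}\label{R1}
The same bounds hold for the projection of $\mathcal{K}$ on the density, and on the pair $(\vr,\vu)$. If $p=p(\vr)$ and the viscosities are constant, then \eqref{i1}, \eqref{i2} decouple from \eqref{i3}. Both theorems therefore apply to the barotropic Navier--Stokes system, driven by the force $\vc{f}$ alone.
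\end{Remark}

\begin{Remark}
For the incompressible Navier--Stokes system, a force that is small in $L^\infty(\R;L^3)$ leaves exactly one bounded entire solution, even in three dimensions. Here, by contrast, no fixed number of continuous observables separates the points of the attractor for all data obeying \eqref{M1}. Nor can the dimension of an exponential attractor or an inertial manifold be bounded in terms of the norms in \eqref{M1}.
\end{Remark}

\section{Perturbations of a stirred uniform state}
\label{P}

\subsection{The reference flow}

From now on the origin lies halfway between the plates. Fix a ball $\mathcal{O}$ centered at the origin with $\Ov{\mathcal{O}}\subset\Omega$, and let $\mathcal{O}'=\frac14\mathcal{O}$. Choose $\tvt=\tvt(x_3)$ with the boundary values \eqref{i4}, with $\tvt=\Theta$ on $\mathcal{O}$, and with $\|\tvt-\Theta\|_{C^{k+2}}\le C\ep_0$.

Let $\vU(t,x)$ be a smooth solenoidal field supported in $\mathcal{O}'$, with
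\begin{equation}\label{P1}
\|\vU\|_{C^{k+2}(\R\times\Ov\Omega)}\le M,\qquad \sup_t\big(\|\vU\|_{W^{2,3}}+\|\partial_t\vU\|_{L^3}\big)\le\ep_* .
\end{equation}
The number $\ep_*$ will be small, while $M$ may be large. Let $\Phi(t,x)$ be smooth, supported in $\mathcal{O}'$, and of zero mean in $x$. We take
\begin{equation}\label{P2}
\begin{aligned}
\vc{f}&=\partial_t\vU+\vU\cdot\nabla\vU-\LL\vU+\nabla p(1,\tvt)-\nabla G+\nabla\Phi,\\
Q&=-\Div(\kappa(\tvt)\nabla\tvt)-\mathbb{S}(\Theta,\nabla\vU):\nabla\vU .
\end{aligned}
\end{equation}
For $\Phi=0$, the triple $(1,\tvt,\vU)$ is a solution. We consider strong solutions that coincide with it up to some initial time, before which $\Phi=0$. Put
\[
\sigma=\vr-1,\qquad \vv=\vu-\vU,\qquad \tau=\vt-\tvt .
\]
For an exponent $\alpha\in(0,\frac1{200}]$ to be chosen, let
\begin{align*}
\XX(t)&=\sup_{s\le t}\Big(\|\sigma(s)\|_{C^\alpha}+\|\vv(s)\|_{C^{1,\alpha}}+\|\partial_t\vv\|_{L^{10}((s-1,s)\times\Omega)}+\|\tau\|_{W^{2,1}_{10}((s-1,s)\times\Omega)}\Big),\\
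[\Phi]_t&=\sup_{s\le t}\big(\|\Phi(s)\|_{C^\alpha}+\|\partial_t\Phi(s)\|_{L^\infty}\big).
\end{align*}
After multiplying \eqref{w2} by $\bar e_\vt/\partial_\vt e(1,\tvt)$, the equations become
\begin{equation}\label{P3}
\begin{aligned}
\partial_t\sigma+\Div(\sigma\vu)+\Div\vv&=g_0,\\
\partial_t\vv-\LL\vv+\nabla(\bar p_\vr\sigma+\bar p_\vt\tau)&=\mathcal{P}_1(\sigma,\vv,\tau)+g_1,\\
\bar e_\vt\partial_t\tau-\bar\kappa\Delta\tau+\Theta\bar p_\vt\Div\vv&=\mathcal{P}_2(\sigma,\vv,\tau)+g_2,
\end{aligned}
\end{equation}
with $g_0=0$, $g_1=\nabla\Phi+\mathcal{N}_1$, $g_2=\mathcal{N}_2$.

The operator $\mathcal{P}=(\mathcal{P}_1,\mathcal{P}_2)$ is linear. Part of it has coefficients of size $O(\ep_0)$ in $C^1$ which vanish on $\mathcal{O}$. The remaining terms are constant multiples of
\begin{equation}\label{P4}
\vU\cdot\nabla\vv,\quad \vv\cdot\nabla\vU,\quad \sigma\LL\vU,\quad \Div\big(\tau\,\partial_\vt\mathbb{S}(\Theta,\nabla\vU)\big),\quad \vU\cdot\nabla\tau,\quad \mathbb{S}(\Theta,\nabla\vU):\nabla\vv,
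\end{equation}
and products of $\sigma$ or $\tau$ with quadratic forms in $\nabla\vU$. By H\"older's inequality and $H^1\subset L^6$,
\begin{equation}\label{P5}
\|\mathcal{P}(\sigma,\vv,\tau)\|_{H^{-1}}\le C(\ep_*+\ep_0)\big(\|\sigma\|_{L^2}+\|(\vv,\tau)\|_{H^1}\big),
\end{equation}
with $C$ independent of $M$. The term $\mathcal{N}=(\mathcal{N}_1,\mathcal{N}_2)$ consists of $\sigma\nabla\Phi$ and of expressions at least quadratic in the perturbation, such as $\sigma\partial_t\vv$, $\nabla(\sigma^2)$, $\Div(\tau\nabla\vv)$, $\sigma\partial_t\tau$, $|\nabla\vv|^2$. As long as $\XX$ is small,
\begin{equation}\label{P6}
\|\mathcal{N}\|_{L^2(t-1,t;H^{-1})}\le C\,\XX(t)\Big(\XX(t)+\sup_{s\le t}\|\nabla\Phi(s)\|_{L^\infty}\Big).
\end{equation}

\subsection{Energy estimates}

\begin{Lemma}\label{L1}
Let $\ep_*$, $\ep_0$ and $\XX$ be small, depending only on the fluid and on $\Omega$. Let $(\zeta,\vw,\tau)$ solve \eqref{P3} on $[s,t]$ in place of $(\sigma,\vv,\tau)$, with the same $\vu$ and with arbitrary $g=(g_0,g_1,g_2)$. Suppose $\int_\Omega\zeta\,\D x=0$ and $\vw=0$, $\tau=0$ on $\partial\Omega$. Then, for some $\gamma>0$,
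\[
\|(\zeta,\vw,\tau)(t)\|_{L^2}+\|\vw\|_{L^2(I_t;H^1)}\le Ce^{-\gamma(t-s)}\|(\zeta,\vw,\tau)(s)\|_{L^2}+C\sup_{s\le t'\le t}\|g\|_{L^2(I_{t'};L^2\times H^{-1}\times H^{-1})},
\]
where $I_{t'}=(t'-1,t')\cap(s,t)$.
\end{Lemma}

\begin{proof}
Let $\mathcal{B}$ be the Bogovskii operator \cite{GHH}. For small $\theta>0$, the functional
\[
\mathcal{F}=\frac12\int_\Omega\Big(\bar p_\vr\zeta^2+|\vw|^2+\frac{\bar e_\vt}{\Theta}\tau^2\Big)\D x-\theta\int_\Omega\vw\cdot\mathcal{B}[\zeta]\,\D x
\]
is equivalent to $\|(\zeta,\vw,\tau)\|_{L^2}^2$. We have
\[
\int_\Omega\zeta\Div(\zeta\vu)\,\D x=\frac12\int_\Omega\zeta^2\Div\vv\,\D x,\qquad
\|\mathcal{B}[\Div(\zeta\vu+\vw)]\|_{L^2}\le C\big(\|\vu\|_{L^\infty}\|\zeta\|_{L^2}+\|\vw\|_{L^2}\big).
\]
The pressure terms cancel in the derivative of the first integral in $\mathcal{F}$. The second integral contributes $-\theta\bar p_\vr\|\zeta\|^2_{L^2}$. Write $D=\|\zeta\|_{L^2}+\|(\vw,\tau)\|_{H^1}$. Fixing $\theta$ and using \eqref{P5}, we get
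\[
\frac{\D\mathcal{F}}{\D t}+\gamma'D^2\le C(\ep_*+\ep_0+\XX)D^2+C\|g\|D,\qquad \gamma'>0 .
\]
The claim follows by absorbing the first term on the right.
\end{proof}

\subsection{H\"older estimates}

We cannot expect a uniform bound for $\nabla\sigma$. A H\"older norm with a small exponent, however, stays under control.

\begin{Proposition}\label{Pr1}
Let $\ep_*$ be as in Lemma \ref{L1}, and let $M$ be given. There are $\alpha\in(0,\frac1{200}]$ and positive $\ep_0,\ep_1,C$ with the following property. As long as $[\Phi]_t+\|\nabla\Phi\|_{L^\infty}\le\ep_1$, the strong solution exists and
\[
\XX(t)\le C[\Phi]_t .
\]
It depends continuously, in $\mathcal{T}$, on $\Phi\in C^1_{\rm loc}$.
\end{Proposition}

\begin{proof}
We work on an interval where $\XX=\XX(t)$ is small, and write $[\Phi]=[\Phi]_t$. Lemma \ref{L1} and \eqref{P6} give
\begin{equation}\label{P7}
\XX_2:=\sup_{s\le t}\|(\sigma,\vv,\tau)(s)\|_{L^2}\le C\big([\Phi]+(\ep_1+\XX)\XX\big).
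\end{equation}
Let $J=|\sigma|+|\vv|+|\nabla\vv|+|\tau|+|\nabla\tau|$. By interpolation, for any $\theta>0$,
\begin{equation}\label{P8}
\sup J\le\theta\XX+C(\theta)\XX_2 .
\end{equation}

\emph{Step 1: the parabolic part.} Put $\LL_\vt=\Div\mathbb{S}(\vt,\nabla\cdot)$ and $\Pi=p(\vr,\vt)-p(1,\vt)$. Solve
\[
\LL_\vt\vW=\nabla(\Pi-\Phi),\qquad \vW|_{\partial\Omega}=0 .
\]
Then $\|\vW\|_{C^{1,\alpha}}\le C(\|\sigma\|_{C^\alpha}+[\Phi])$. By \eqref{i1},
\[
\partial_t\Pi=-\Div(\Pi\vu)+O\big(J+|\sigma||\partial_t\tau|\big).
\]
Since $\vu$ vanishes on $\partial\Omega$, duality with the $W^{2,10/9}$ estimate for $\LL_\vt$ yields $\|\LL_\vt^{-1}\nabla\Div(\Pi\vu)\|_{L^{10}}\le C\|\Pi\vu\|_{L^{10}}$. Differentiating the equation for $\vW$ in time, we find
\[
\|\partial_t\vW\|_{L^{10}((s-1,s)\times\Omega)}\le C\big(\sup J+[\Phi]+\XX^2\big).
\]
The functions $\vc{z}=\vv-\vW$ and $\tau$ vanish on $\partial\Omega$ and satisfy
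\[
\vr\partial_t\vc{z}-\LL_\vt\vc{z}=-\vr\partial_t\vW+O(J),\qquad \vr\,\partial_\vt e\,\partial_t\tau-\kappa(\vt)\Delta\tau=O(J).
\]
The leading coefficients are uniformly close to constants. Maximal regularity, applied with a cut--off in time, gives
\begin{equation}\label{P9}
\mathcal{Y}:=\sup_{s\le t}\|(\vc{z},\tau)\|_{W^{2,1}_{10}((s-1,s)\times\Omega)}\le C\big(\sup J+[\Phi]+\XX^2\big).
\end{equation}

\emph{Step 2: two properties of the pressure operator.} Let $\mathcal{C}=\nu\Div\LL^{-1}\nabla$, with Dirichlet conditions, and $\mathcal{H}={\rm Id}-\mathcal{C}$. Both are bounded on $C^\alpha$ and on $L^2$. Taking the divergence of the Lam\'e system shows that $\mathcal{H}\sigma$ is harmonic. We claim that
\begin{align}
\Big\|\mathcal{C}h-\frac{\nu}{\nu+\bar\mu}h\Big\|_{C^\alpha}&\le C\|h\|_{L^2}\quad\mbox{for harmonic }h\in C^\alpha, \label{P10}\\
\|\mathcal{H}(\vu\cdot\nabla\sigma)-\vu\cdot\nabla\mathcal{H}\sigma\|_{C^\alpha}&\le C\big(\|\sigma\|_{L^2}+\|\vv\|_{C^{1,\alpha}}\|\sigma\|_{C^\alpha}\big). \label{P11}
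\end{align}

For \eqref{P10}, let $\vc{Y}=\LL^{-1}\nabla h$ and $P=h-(\nu-\bar\mu)\Div\vc{Y}$. Then $P$ is harmonic and $\bar\mu\Delta\vc{Y}=\nabla P$. Let $x_3=x_3^0$ be one of the plates. The function $2\bar\mu Y_3-(x_3-x_3^0)P$ is harmonic and vanishes on this plate. By reflection it is smooth there, with bounds in terms of $\|h\|_{L^2}$. On the plate, its $x_3$ derivative equals
\[
2\bar\mu\Div\vc{Y}-P=(\nu+\bar\mu)\Div\vc{Y}-h .
\]
The right--hand side is thus a harmonic function with smooth boundary values, and \eqref{P10} follows.

For \eqref{P11}, consider first the part $\vU$ of $\vu$. Since $\vU$ is supported in the interior, both $\mathcal{H}\Div(\sigma\vU)$ and $\vU\cdot\nabla\mathcal{H}\sigma$ are smooth and controlled by $\|\sigma\|_{L^2}$. For the part $\vv$, let $\vc{Y}=\LL^{-1}\nabla\sigma$ and $A=\mathbb{S}(\Theta,\nabla\vc{Y})-\sigma\mathbb{I}$. Then $\partial_jA_{ij}=0$, whence
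\[
\partial_j(v_l\partial_lA_{ij})=\partial_l(A_{ij}\partial_jv_l)-\partial_j(A_{ij}\Div\vv).
\]
Consequently
\[
\LL(\vv\cdot\nabla\vc{Y})=\nabla(\vv\cdot\nabla\sigma)+\Div\mathbb{F},\qquad \|\mathbb{F}\|_{C^\alpha}\le C\|\vv\|_{C^{1,\alpha}}\|\sigma\|_{C^\alpha}.
\]
The field $\vv\cdot\nabla\vc{Y}$ vanishes on $\partial\Omega$. We apply $\nu\Div\LL^{-1}$ and the Schauder estimate to obtain \eqref{P11}.

\emph{Step 3: the density.} Comparing $\vW$ with $\bar p_\vr\LL^{-1}\nabla\sigma$, we write \eqref{i1} as
\[
\partial_t\sigma+\vu\cdot\nabla\sigma+c\,\mathcal{C}\sigma=g,\qquad \|g\|_{C^\alpha}\le C\big(\mathcal{Y}+[\Phi]+(\ep_0+\XX)\XX\big).
\]
Put $h=\mathcal{H}\sigma$, and apply $\mathcal{H}$, which commutes with $\mathcal{C}$. By \eqref{P10} and \eqref{P11},
\[
\partial_th+\vu\cdot\nabla h+\frac{c\nu}{\nu+\bar\mu}h=g',\qquad \partial_t\sigma+\vu\cdot\nabla\sigma+c\sigma=ch+g,
\]
where $\|g'\|_{C^\alpha}\le C(\|g\|_{C^\alpha}+\XX_2+\XX^2)$. Both damping rates are at least $c/2$. Transport increases the $C^\alpha$ norm at a rate at most $\alpha\|\nabla\vu\|_{L^\infty}$, and we choose $\alpha$, depending on $M$, so that this is at most $c/4$. Integrating first the equation for $h$ and then the one for $\sigma$, we get
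\[
\sup_{s\le t}\|\sigma(s)\|_{C^\alpha}\le C\big(\mathcal{Y}+[\Phi]+\XX_2+(\ep_0+\XX)\XX\big).
\]

\emph{Step 4: conclusion.} Recall that $\vv=\vW+\vc{z}$. The preceding bounds show
\[
\XX\le C\big(\sup J+\XX_2+[\Phi]+(\ep_0+\XX)\XX\big).
\]
We insert \eqref{P8} with small $\theta$, then \eqref{P7}, and take $\ep_0,\ep_1$ small. The result is $\XX\le C([\Phi]+\XX^2)$. Hence $\XX\le C[\Phi]$ by continuity in time.

Next, $\|\vW\|_{W^{2,10}}\le C(1+\|\nabla\sigma\|_{L^{10}})$, so that
\[
\frac{\D}{\D t}\|\nabla\sigma\|_{L^{10}}\le C\big(1+\|\nabla\sigma\|_{L^{10}}+\|\nabla^2\vc{z}\|_{L^{10}}\big).
\]
Thus the norms of the strong solution are bounded on bounded time intervals, and the solution can be continued. Continuous dependence follows from these bounds, compactness and uniqueness.
\end{proof}

\subsection{Transported densities}

For $Z$ supported in $\mathcal{O}'$, let $\Delta^{-1}Z$ be its Newton potential in $\R^3$. Fix $\chi_0\in C_c^\infty(\mathcal{O})$ equal to $1$ on $\frac12\mathcal{O}$, and set
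\[
|Z|_{-1}=\|\nabla\Delta^{-1}Z\|_{L^2(\R^3)}\le C\|Z\|_{L^{6/5}},\qquad \vV[Z]=c\,\chi_0\nabla\Delta^{-1}Z .
\]
The next lemma says that a density which is small in $|\cdot|_{-1}$ is merely transported and damped, and that it induces the velocity $\vV$.

\begin{Lemma}\label{L2}
Let $Z$ have zero mean, be supported in $\mathcal{O}'$, and solve
\begin{equation}\label{P12}
\partial_tZ+\Div(Z\vu)+cZ=\Phi/\nu .
\end{equation}
Put $\zeta=\sigma-Z$ and $\vw=\vv-\vV[Z-\Phi/\bar p_\vr]$. Then $(\zeta,\vw,\tau)$ solves \eqref{P3} with
\[
\|g\|_{L^2\times H^{-1}\times H^{-1}}\le C\big(|Z|_{-1}+|\Phi|_{-1}+|\partial_t\Phi|_{-1}+\|\vv\|_{L^\infty}\|Z\|_{L^2}\big)+\|\mathcal{N}\|_{H^{-1}} .
\]
\end{Lemma}

\begin{proof}
Write $\vV=\vV[Z-\Phi/\bar p_\vr]$. We have
\[
\Div\vV=cZ-\Phi/\nu,\qquad \LL\vV=\bar p_\vr\nabla Z-\nabla\Phi,
\]
up to terms containing derivatives of $\chi_0$. These terms are smooth and bounded by $C(|Z|_{-1}+|\Phi|_{-1})$. The main terms cancel in the first two equations of \eqref{P3}.

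It remains to bound $\Div\vV$, $\mathcal{P}(Z,\vV,0)$ and $\partial_t\vV$ in $H^{-1}$. The first is at most $C\|\vV\|_{L^2}$. In the second, only the terms involving $\vU$ survive, see \eqref{P4}, and their coefficients are bounded in $C^1$. For the third we use \eqref{P12}. Since $\nabla\Delta^{-1}\Div$ is bounded on $L^2(\R^3)$ and on $H^1(\R^3)$, duality gives
\[
\|\vV[\Div(Z\vU)]\|_{H^{-1}}\le C|Z|_{-1},\qquad \|\vV[\Div(Z\vv)]\|_{L^2}\le C\|\vv\|_{L^\infty}\|Z\|_{L^2}.
\]
\end{proof}

\section{The stirring protocol}
\label{S}

\subsection{Parameters}

We fix the integers
\[
n_0=3k+20,\qquad N=100n_0,\qquad m=200(k+2)n_0 .
\]
For a large integer $L$ we put
\begin{equation}\label{S1}
r=L^{-n_0},\quad R=L^{1/4},\quad d=\lfloor R\rfloor,\quad q=L^N=r^{-100},\quad K=L^m=r^{-200(k+2)},\quad \delta=\frac{r^{50}}{K}.
\end{equation}
There will be $d$ loops of size $r$. The pattern has the carrier frequency $q$ and is stretched by the factor $K$. The echo has amplitude $\delta$.

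Constants denoted $C_*$ depend only on $k$ and on the fluid. Constants denoted $C$ may depend on everything except $L$ and the index of the cycle introduced below. The symbol $o(1)$ refers to $L\to\infty$.

\subsection{Shears}

A \emph{shear} is a map $y\mapsto y+g(y_a)\vc{e}_b$ of $\R^3$, with $a\ne b$, such that
\[
|g|\le10,\qquad |g^{(n)}|\le C_*L^n\quad(n\le k+2)\qquad\mbox{for }|y_a|\le L .
\]
Let $(a_n,b_n)=(2,1)$ for odd $n$ and $(a_n,b_n)=(1,2)$ for even $n$. Define $\Psi_0={\rm id}$ and
\[
\varphi_n(y)=L\,(\Psi_{n-1}(y))_{a_n},\qquad \Psi_n(y)=\Psi_{n-1}(y)+\sin\varphi_n(y)\,\vc{e}_{b_n},\qquad 1\le n\le m .
\]
Thus $\Psi=\Psi_m$ is a composition of $m$ shears that do not involve $y_3$. The inverse Jacobian of the $n$-th shear is $\mathbb{I}-L\cos\varphi_n\,\vc{e}_{b_n}\otimes\vc{e}_{a_n}$. Since $m$ is even,
\begin{equation}\label{S2}
(D\Psi^{-1})\circ\Psi=K\prod_{n=1}^m\cos\varphi_n\ \vc{e}_1\otimes\vc{e}_1+O(K/L).
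\end{equation}

Fix an even function $\chi\in C_c^\infty(\R)$ with $\chi\ge0$, $\chi\not\equiv0$ and $\int\chi(s)\cos s\,\D s=0$. Let $\chi_1(s)=\int_0^s\chi(s')\cos s'\,\D s'$, which is odd and compactly supported. The \emph{pattern} and its \emph{echo} are
\[
F(y)=\chi_1(y_1)\chi(y_2)\chi(y_3)\cos(qy_3),\qquad \mathcal{E}=K^{-1}\big[\partial_1(F\circ\Psi^{-1})\big]\circ\Psi .
\]
Both have zero mean, and $|\mathcal{E}|\le C_*$. We measure dipoles with the function $\ell(y)=y_2+y_3$.

\begin{Lemma}\label{L3}
For large $L$ there are compositions $\mathcal{W}_1$ of $2m+1$ shears and $\mathcal{W}_2$ of $2N+1$ shears such that
\[
\Xi:=\int\mathcal{E}\cdot(\ell\circ\mathcal{W}_2\circ\mathcal{W}_1)\,\D y\qquad\mbox{satisfies}\qquad|\Xi|\ge1/C_* .
\]
With $\varphi_0=y_1$ and a suitable choice of signs,
\begin{equation}\label{S3}
\mathcal{W}_1(y)=\Psi(y)+q^{-1}\sum_{n=0}^m\pm\varphi_n(y)\,\vc{e}_3 .
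\end{equation}
Every partial composition of the shears of $\mathcal{W}_2$ has derivative at most $C_*q$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} By \eqref{S2},
\[
\int\mathcal{E}\cos(qy_3)\prod_{n=0}^m\cos\varphi_n\,\D y=\int\chi(y_1)\chi(y_2)\chi(y_3)\cos^2(qy_3)\prod_{n=0}^m\cos^2\varphi_n\,\D y+O(1/L).
\]
The maps $\Psi_n$ preserve area in the $(y_1,y_2)$ plane and move points by at most $m$. Hence the part of ${\rm supp}\,\chi\times{\rm supp}\,\chi$ where $|\cos\varphi_n|<\theta$ for some $n$ has area at most $C_*\theta$. Taking $\theta$ small, we see that the integral is at least $1/C_*$.

The product of cosines on the left is the average of $\cos(qy_3+\sum\pm\varphi_n)$ over all choices of signs. So, for one such choice, the map \eqref{S3} satisfies
\[
\Big|\int(\mathcal{E}\circ\mathcal{W}_1^{-1})\,e^{iqy_3}\,\D y\Big|\ge1/C_* .
\]
To obtain this map, start with $y_3\mapsto y_3\pm y_1/q$, and insert $y_3\mapsto y_3\pm Ly_{a_n}/q$ before the $n$-th shear of $\Psi$.

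\emph{Step 2.} We now lower the frequency by factors of $L$. Fix smooth $2\pi$-periodic functions $\psi$ and $\omega$. We require $|\psi|\le\pi$ and $\psi(s)=s$ on $[-2,2]$. We also require $0\le\omega\le\frac12$, that $\omega$ vanishes outside $[-2,2]+2\pi\mathbb{Z}$, and that its mean $\bar\omega$ is positive.

Let $\{a,b\}=\{1,3\}$, $n\ge1$ and $l=L^{n-1}$. Define
\[
g_{s,\pm}(z)=\psi(Lz+s)\pm l^{-1}\arccos\omega(Lz+s).
\]
Let $\Sigma_{s,\pm}$ be the shear $y_a\mapsto y_a-y_b/L$ followed by the shear $y_b\mapsto y_b+g_{s,\pm}(y_a)$. As $l$ is an integer,
\[
\frac12\sum_\pm e^{ilg_{s,\pm}(z)}=\omega(Lz+s)\,e^{il(Lz+s)} .
\]
It follows that
\[
\frac1{4\pi}\sum_\pm\int_0^{2\pi}e^{-ils}\,e^{il(\Sigma_{s,\pm}y)_b}\,\D s=\bar\omega\,e^{ily_b}e^{ilL(y_a-y_b/L)}=\bar\omega\,e^{iL^ny_a}.
\]
Therefore every integrable $H$ admits a choice of $(s,\pm)$ with
\[
\Big|\int(H\circ\Sigma_{s,\pm}^{-1})\,e^{iL^{n-1}y_b}\,\D y\Big|\ge\bar\omega\,\Big|\int H\,e^{iL^ny_a}\,\D y\Big| .
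\]

We apply this $N$ times, starting with $H=\mathcal{E}\circ\mathcal{W}_1^{-1}$. Since $N$ is even, we arrive at a real function $H$ with $|\int He^{iy_3}\,\D y|\ge1/C_*$. Finally, one of the four shears $y_2\mapsto y_2\pm\cos y_3$, $y_2\mapsto y_2\pm\sin y_3$ gives $|\int H\,(\ell\circ\mbox{shear})\,\D y|\ge1/C_*$. Only $N$ of the shears in $\mathcal{W}_2$ have derivative of order $L$, and the others have bounded derivative.
\end{proof}

\subsection{Realization by smooth flows}

A cycle will contain $4m+2N+2$ shears. Let $R_*$ exceed the radius of ${\rm supp}\,F$ by $10(4m+2N+2)+2$. The \emph{sites} of parity $\iota\in\{0,1\}$ have the centers
\begin{equation}\label{S4}
x_j=r\,(jR^3+\iota R)\,(1,1,1),\qquad 1\le j\le d .
\end{equation}
They are separated along each of the three axes. We realize a shear $y\mapsto y+g(y_a)\vc{e}_b$ simultaneously at all sites of one parity, by stretching the $x_a$ axis, shearing gently, and stretching back.

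Let $A(t)$ be the diagonal matrix with entry $\varsigma(t)\ge1$ in position $a$ and $\varsigma(t)^{-1/2}$ in the other two positions. The \emph{site coordinates} $y$ are defined by
\[
x=A(t)(x_j+ry).
\]
We let $\varsigma$ increase from $1$ to $\bar\varsigma=L^{-2}r^{-1}$, stay constant for a unit of time, and return to $1$. The rate $\dot\varsigma/\varsigma$ equals $\pm\lambda$, except for smooth transitions of duration $1/\lambda$. The constant $\lambda\ge\max\{1,c\}$ will be chosen large.

Let $M_a$ be the traceless diagonal matrix with entries $1$ in position $a$ and $-\frac12$ elsewhere. Let $\chi_2$ be smooth, with $\chi_2=0$ on $(-\infty,1]$ and $\chi_2=1$ on $[2,\infty)$. While $\varsigma$ varies we take, for a small $r_0>0$,
\[
\vU=\frac{\dot\varsigma}{3\varsigma}\,{\rm curl}\Big[\chi_2\Big(\frac{\log|x|}{\log r_0}\Big)\,M_ax\times x\Big].
\]
This field equals $\dot AA^{-1}x$ for $|x|\le r_0^2$, and vanishes for $|x|\ge r_0$. In between, $|\nabla^2\vU|\le C_*\lambda/(|x|\,|\log r_0|)$. Hence
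\[
\|\vU\|_{W^{2,3}}\le C_*\lambda|\log r_0|^{-2/3},\qquad \|\partial_t\vU\|_{L^3}\le C_*\lambda^2r_0 .
\]
Given $\lambda$ and $\ep_*$, we fix $r_0$ so that these are at most $\ep_*/2$. The $C^{k+2}$ norm of $\vU$ is then bounded by a constant $M$ independent of $L$. For large $L$ all sites remain in $|x|\le C_*/L$, where the flow is linear.

Let $\omega_0$ be a fixed smooth function increasing from $0$ to $1$, with $\omega_0'$ supported in $(0,1)$. During the unit interval $(t_s,t_s+1)$ on which $\varsigma=\bar\varsigma$, we take
\[
\vU=\omega_0'(t-t_s)\,r\bar\varsigma^{-1/2}\sum_{j=1}^d(\chi_*g)\Big(\frac{x_a/\bar\varsigma-x_{j,a}}{r}\Big)\,\vc{J}(x).
\]
Here $\chi_*$ is a cut--off, equal to $1$ on $[-2R_*,2R_*]$ and supported in $[-3R_*,3R_*]$. The field $\vc{J}$ is solenoidal, independent of $x_a$ and orthogonal to $\vc{e}_a$. It equals $\vc{e}_b$ near the $x_a$ axis and vanishes outside a fixed thin cylinder around it. Each derivative in $x_a$ costs at most $L/(r\bar\varsigma)=L^3$. The $C^{k+2}$ norm of this field is therefore at most $CrL^{3(k+2)}=o(1)$.

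Thus \eqref{P1} holds. In site coordinates, the flow of $\vU$ is the prescribed shear on $|y|\le2R_*$ at the sites of the chosen parity, and the identity at the sites of the other parity. The whole operation lasts at most $C_*(1+\lambda^{-1}\log(1/r))$. Since $1\le\varsigma\le1/r$, we have
\begin{equation}\label{S5}
\D x=r^3\,\D y,\qquad |rA|\le1,\qquad |(rA)^{-1}|\le r^{-1}\varsigma^{1/2}\le r^{-3/2}.
\end{equation}

\subsection{The cycles}

Let $(L_i)_{i\in\mathbb{Z}}$ be integers with $L_i\ge L_0$ and $L_{i-1}-L_i\in\{0,1\}$. The $i$-th cycle occupies an interval $[t_i,t_{i+1}]$, with $t_0=0$. It uses the parameters \eqref{S1} for $L=L_i$. Its shears act at the sites of parity $i\bmod2$, which we call \emph{new}. The sites of cycle $i-1$ are called \emph{old}. The parameters of two consecutive cycles have ratios $1+O(1/L)$. Hence the old centers lie within $C_*r$ of the points \eqref{S4} of the opposite parity, and the shears do not act there.

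The cycle consists of the following steps. Unless stated otherwise, $\vU=0$ and $\Phi=0$.
\begin{enumerate}[(1)]
\item Wait for a unit of time.
\item \emph{Seeding}, on a unit interval $(t_s,t_s+1)$: at each new site, $\Phi=\nu\epsilon\,\omega_0'(t-t_s)e^{-c(t-t_i)}F(y)$.
\item \emph{Mixing}: perform the shears of $\Psi$.
\item \emph{Pause}: wait from the time $t_p$ at which (3) ends until $t_p+c^{-1}\log(1/r)$.
\item \emph{Unmixing}: perform the shears of $\Psi^{-1}$.
\item \emph{Erasing}: repeat (2), with $-\epsilon$ in place of $\epsilon$.
\item Perform the shears of $\mathcal{W}_1$.
\item Perform the shears of $\mathcal{W}_2$.
\end{enumerate}
Let $T=t_{i+1}-t_i$, and let $T_s$ be the time spent outside the pause. We take $\lambda$ so large that
\begin{equation}\label{S6}
e^{cT_s}\le CL^{1/100}.
\end{equation}
Note that $e^{-cT}=re^{-cT_s}$ and $T\le C\log L$. With $c_0=(12\sqrt3\,\pi)^{-1}$, the amplitude $\epsilon\in\R$ is defined by
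\begin{equation}\label{S7}
-\epsilon K\,\Xi\,c_0R^{-3}(1-r)\,e^{-c(t_p-t_i)}e^{-cT}=4 .
\end{equation}
By Lemma \ref{L3} and \eqref{S6}, for large $L$,
\begin{equation}\label{S8}
|\epsilon|\le r^{-2}K^{-1},\qquad \|\Phi\|_{C^\alpha}+\|\partial_t\Phi\|_{L^\infty}\le Cr^{-3}K^{-1},\qquad \|\nabla\Phi\|_{L^\infty}\le Cr^{-103}K^{-1}.
\end{equation}
Moreover, $\|\nabla\Phi\|_{C^k}\le C|\epsilon|(q/r)^{k+1}=o(1)$.

The data $(\vc{f},Q)$ are now given by \eqref{P2}. They satisfy \eqref{M1} if $\ep_*$ and $\ep_0$ are small and $L_0$ is large. The constants are chosen in the order $\ep_*$, $\lambda$, $r_0$ and $M$, $\alpha$ and $\ep_0$, and finally $L_0$.

\section{Amplification}
\label{A}

We write $\|\cdot\|_y$ for the $L^2$ norm in site coordinates. The \emph{output} of cycle $i$ is the vector with components
\[
a^{i+1}_j=\delta^{-1}\int_{|y|<R_*}\sigma(t_{i+1},x_j+ry)\,\ell(y)\,\D y,\qquad 1\le j\le d_i .
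\]
We say that condition $(H_{i+1})$ holds if, in terms of the parameters of cycle $i$, the state at time $t_{i+1}$ satisfies
\[
\sigma=\sum_{j=1}^{d}S_j+\zeta,\qquad \|S_j\|_y\le C_1\delta,\qquad \|(\zeta,\vv,\tau)\|_{L^2}\le\delta r^{5/2}L^2,\qquad |a_j^{i+1}|\le5 .
\]
Here $S_j\in W^{1,10}$ has zero mean and is supported in the ball $|y|\le R_*-1$ of the $j$-th site. The constant $C_1\ge1$ is fixed below.

To prescribe the input of cycle $i$, we introduce an auxiliary correction, which will vanish in the end. Fix $H\in C_c^\infty(\{|y|<1\})$ with $\int H\,\D y=0$ and $\int H\ell\,\D y=1$. Let $b_1,\dots,b_{d_i}\in[-1,1]$. During step (1) we add to $\Phi$, at the $j$-th old site, the potential
\begin{equation}\label{A1}
\nu\,\delta_{i-1}\,\omega_0'(t-t_i)\,e^{-c(t-t_i)}\,(b_j-a^i_j)\,H(y),\qquad 1\le j\le d_i .
\end{equation}
If $|a^i_j|\le5$, the bounds \eqref{S8} on $\Phi$ remain valid. They are non--decreasing in $i$. Hence Proposition \ref{Pr1} gives, throughout the $i$-th cycle,
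\begin{equation}\label{A2}
\XX\le Cr^{-3}K^{-1}.
\end{equation}

\begin{Proposition}\label{Pr2}
There are $C_1$ and $\lambda$, depending only on $k$ and the fluid, such that the following holds for large $L_0$. If $(H_i)$ and \eqref{A2} hold, and the correction \eqref{A1} is applied, then $(H_{i+1})$ holds and
\[
|a^{i+1}_j-4b_j|\le1,\qquad 1\le j\le d_i .
\]
\end{Proposition}

The proof occupies the rest of this section. We drop the index $i$ from the parameters.

\subsection{Decomposition}

Let $S_j(t)$ solve \eqref{P12} with the datum $S_j$ from $(H_i)$ and with the part of $\Phi$ located at the $j$-th old site. Let $B_j(t)$ solve \eqref{P12} with zero datum and with the part of $\Phi$ located at the $j$-th new site. All these functions have zero mean. Put
\[
S=\sum_jS_j,\qquad B=\sum_jB_j,\qquad Z=S+B,
\]
and define $\zeta$ and $\vw$ as in Lemma \ref{L2}.

For a vector field $\vv$, let $\hat\vv=(rA)^{-1}\vv$ be its expression in site coordinates. By \eqref{S5} and \eqref{A2},
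\begin{equation}\label{A3}
|\hat\vv|+|\nabla_y\hat\vv|\le r^{-5}K^{-1}.
\end{equation}
Thus the supports stay in the balls $|y|\le R_*$, and transport by $\vu$ changes $L^2$ norms only by a factor $1+o(1)$. By $(H_i)$, the contribution of $\zeta(t_i)$ to $a^i_j$ is $O(rL^2)=o(1)$. Taking \eqref{A1} into account, we obtain
\begin{equation}\label{A4}
\|S_j(t)\|_y\le C_*C_1\delta e^{-c(t-t_i)},\qquad \int S_j(t)\,\ell\,\D y=\delta e^{-c(t-t_i)}(b_j+o(1)),
\end{equation}
the second relation for $t\ge t_i+1$ and $j\le d$.

We compute the field induced by $S$ on the $j$-th new site. The $l$-th old site has diameter at most $C_*r\varsigma$. Its distance from the new site is at least $r\varsigma(R+|l-j|R^3)/C_*$. Since $S_l$ has zero mean, summation over $l$ gives
\begin{equation}\label{A5}
|\hat\vV[S]|\le C_*C_1\delta R^{-3}\varsigma^{-3/2}e^{-c(t-t_i)} .
\end{equation}
During the pause, $\varsigma=1$ and $\hat\vV[S]=c\nabla_y\Delta_y^{-1}S$. The terms $l\ne j$ are of lower order. The $j$-th old site is at the relative position $\pm R(1,1,1)+O(1)$. For $\Gamma(y)=-1/(4\pi|y|)$ we have
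\[
-\nabla\partial_1\Gamma\big(\pm R(1,1,1)\big)=c_0R^{-3}(0,1,1).
\]
The dipole expansion and \eqref{A4} therefore give, during the pause,
\begin{equation}\label{A6}
\hat V_1[S]=c\,c_0\,\delta R^{-3}e^{-c(t-t_i)}(b_j+o(1)).
\end{equation}

Next we isolate the pattern. At a new site, let $Y_t$ be the flow of $\vU$ in site coordinates, starting from $t_i$. Let $D_0$ be the corresponding material derivative. Put
\[
\beta=\epsilon\,\omega_1(t)\,F\circ Y_t^{-1},\qquad E_j=e^{c(t-t_i)}B_j-\beta .
\]
Here $\omega_1$ rises from $0$ to $1$ during the seeding, following $\omega_0$, and returns to $0$ during the erasing. Then $E_j(t_i)=0$ and
\begin{equation}\label{A7}
D_0E_j+\Div_y(E_j\hat\vv)=-\hat\vv\cdot\nabla_y\beta-\beta\Div\vv .
\end{equation}

We record three facts that hold in steps (1)--(7).
\begin{itemize}
\item The maps $Y_t\circ Y_s^{-1}$ commute with translations in $y_3$, and their derivatives are at most $C_*K$. Indeed, their horizontal part consists of at most $m$ complete or partial shears of $\Psi$ or $\Psi^{-1}$. For the vertical part see \eqref{S3}, noting that $\varphi_n\circ Y_s^{-1}$ has gradient at most $C_*KL$.
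\item The function $\mathcal{E}\circ Y_t^{-1}$ has gradient at most $C_*KL$. Indeed, $\mathcal{E}$ is a polynomial, with bounded coefficients, in the $\cos\varphi_n$, in $\cos(qy_3)$ and in fixed smooth functions. Each of these, composed with $Y_t^{-1}$, has this property.
\item We have $\nabla_y\beta={\rm Re}(e^{iqy_3}\vc{A})$ with $|\vc{A}|+|\partial_3\vc{A}|\le C_*|\epsilon|K$. The function $\beta$ has the same form, with the bound $C_*|\epsilon|$.
\end{itemize}

\subsection{Estimates in the weak norm}

During steps (1)--(7) we argue by continuity. We assume that, up to the current time,
\begin{equation}\label{A8}
\|\vv\|_{L^2}\le\delta,\qquad \|E_j\|_y\le\delta r^{-2},
\end{equation}
and we shall improve both bounds. The inequality $\|\vv\|_{L^\infty}\le C\|\vv\|_{L^2}^{2/5}\|\vv\|_{C^1}^{3/5}$ and \eqref{A2} give $K\|\vv\|_{L^\infty}\le Cr^{20-9/5}$. Hence
\begin{equation}\label{A9}
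K|\hat\vv|\le r^{16}.
\end{equation}

Let $\phi\in C_c^\infty(\R^3)$ with $\|\nabla\phi\|_{L^2}\le1$. By \eqref{S5} and Sobolev's inequality, its $H^1$ norm in site coordinates on $|y|\le2R_*$ is at most $Cr^{-3/2}$. Put $\phi_s=\phi\circ Y_t\circ Y_s^{-1}$. Equation \eqref{A7} yields
\[
\int E_j(t)\,\phi\,\D y=\int_{t_i}^t\int\Big(E_j\,\hat\vv\cdot\nabla_y\phi_s-\phi_s\,\hat\vv\cdot\nabla_y\beta-\phi_s\,\beta\Div\vv\Big)\D y\,\D s .
\]
In the first term, $\nabla_y\phi_s$ costs a factor $C_*K$, which is compensated by \eqref{A9}. In the second we integrate by parts in $y_3$, which gains $q^{-1}$; note that $\partial_3\phi_s$ costs nothing. By \eqref{A8}, \eqref{A3} and \eqref{S8}, the total is at most
\[
CTr^{-3/2}\Big(\delta r^{14}+q^{-1}r^{-7}K^{-1}+r^{-5}K^{-2}\Big)\le CT\,\delta\,r^{14-3/2}.
\]
The same integration by parts bounds $|\cdot|_{-1}$ of $\beta$, of the seeding and erasing potential $\Phi^{\rm new}$, and of $\partial_t\Phi^{\rm new}$, by $C|\epsilon|/q\le C\delta r^{48}$ at each site. Multiplying by $r^3$ and summing over the sites, we conclude
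\begin{equation}\label{A10}
|B|_{-1}+|\Phi^{\rm new}|_{-1}+|\partial_t\Phi^{\rm new}|_{-1}\le\delta r^{14}.
\end{equation}

By \eqref{A4} and the embedding of $L^{6/5}$, we have $|S|_{-1}\le Cd\,\delta r^{5/2}$. The correction \eqref{A1} and its time derivative obey the same bound. The remaining terms in Lemma \ref{L2} are at most $Cr^{-106}K^{-2}\le\delta r^{14}$, by \eqref{P6} and \eqref{S8}. Lemmas \ref{L1}, \ref{L2} and $(H_i)$ now give
\begin{equation}\label{A11}
\|(\zeta,\vw,\tau)(t)\|_{L^2}+\|\vw\|_{L^2(I_t;H^1)}\le C\delta r^{5/2}\big(L^2e^{-\gamma(t-t_i)}+L\big).
\end{equation}
In particular $\|\vv\|_{L^2}\le C\delta r^{5/2}L^2$, which improves the first bound in \eqref{A8}.

\subsection{The echo}

Define $\xi_j(t)$ by $\xi_j(t_i)=0$ and
\[
\dot\xi_j=c\,c_0\,\delta R^{-3}e^{-c(t-t_i)}b_j\ \mbox{ during the pause},\qquad \dot\xi_j=0\ \mbox{ otherwise}.
\]
The expected echo and its size are
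\[
E_j^*=-\epsilon K\,\xi_j(t)\,\mathcal{E}\circ Y_t^{-1},\qquad \mathcal{U}=|\epsilon|K\,\delta R^{-3}e^{-c(t_p-t_i)} .
\]
By \eqref{S6}, \eqref{S7} and Lemma \ref{L3},
\begin{equation}\label{A12}
|E_j^*|\le C_*\mathcal{U},\qquad e^{-cT}\mathcal{U}\le C_*\delta,\qquad \mathcal{U}\ge|\epsilon|K\delta/L .
\end{equation}
We have $D_0E_j^*=-\dot\xi_j\,\partial_1\beta$. The difference $\mathcal{Z}=E_j-E_j^*$ therefore solves
\begin{equation}\label{A13}
D_0\mathcal{Z}+\Div_y(\mathcal{Z}\hat\vv)=-(\hat\vv-\dot\xi_j\vc{e}_1)\cdot\nabla_y\beta-\beta\Div\vv-\Div_y(E_j^*\hat\vv).
\end{equation}
We estimate the right--hand side in $L^1(\D t;L^2(\D y))$. The function $\beta$ vanishes outside steps (2)--(6). In those steps,
\[
\vv=\vV[S]+\vV[B-\Phi^{\rm new}/\bar p_\vr]+\vw .
\]

\emph{The term $(\hat\vV[S]-\dot\xi_j\vc{e}_1)\cdot\nabla_y\beta$.} We distinguish four periods.
\begin{itemize}
\item Before the $m$-th shear of $\Psi$ begins to act, $|\nabla_y\beta|\le C_*|\epsilon|K/L$. By \eqref{A5} and \eqref{S6}, the contribution is at most $CTL^{-1+1/100}\mathcal{U}=o(\mathcal{U})$.
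\item From then until $t_p$, \eqref{A5} bounds the contribution by
\[
C_*C_1\,\mathcal{U}\int e^{c(t_p-t)}\varsigma(t)^{-3/2}\,\D t .
\]
Here $\varsigma=\bar\varsigma$ for one unit of time, and afterwards $\varsigma(t)\ge e^{\lambda(t_p-t)-2}$. Since $\lambda\ge c$, we obtain at most $(C_*C_1/\lambda+o(1))\,\mathcal{U}$.
\item During the pause, $|\partial_2\beta|+|\partial_3\beta|\le C_*|\epsilon|K/L$ by \eqref{S2}. The first component of $\hat\vV[S]$ is given by \eqref{A6}. The contribution is $o(\mathcal{U})$.
\item After the pause, $e^{-c(t-t_i)}\le re^{-c(t_p-t_i)}$. The contribution is at most $CTr\,\mathcal{U}$.
\end{itemize}

\emph{The term with $\vw$.} On the site,
\[
\|\hat\vw\|_y\le C\|\hat\vw\|_{L^6(\D y)}\le Cr^{-2}\|\vw\|_{H^1}.
\]
By \eqref{A11}, the contribution is at most $CT|\epsilon|K\delta r^{1/2}L^2$. This is $o(\mathcal{U})$ by \eqref{A12}, because $n_0\ge20$.

\emph{The term with $\vV[B-\Phi^{\rm new}/\bar p_\vr]$.} By \eqref{A10} and \eqref{S5}, it contributes at most $CT|\epsilon|K\delta r^{11}=o(\mathcal{U})$.

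\emph{The last two terms of \eqref{A13}.} By \eqref{A2}, the first contributes at most $CT|\epsilon|r^{-3}K^{-1}=o(\mathcal{U})$. For the second, $|\nabla_yE_j^*|\le C_*KL\,\mathcal{U}$. By \eqref{A9} and \eqref{A2}, it contributes at most $CTLr^{16}\,\mathcal{U}=o(\mathcal{U})$.

Altogether,
\begin{equation}\label{A14}
\|E_j-E_j^*\|_y\le\big(C_*C_1/\lambda+o(1)\big)\,\mathcal{U}.
\end{equation}
In particular $\|E_j\|_y\le C\delta e^{cT}\le C\delta r^{-1}L^{1/100}$. This improves the second bound in \eqref{A8}. Hence \eqref{A8}--\eqref{A11} and \eqref{A14} hold until the end of step (7).

\subsection{Proof of Proposition \ref{Pr2}}

At the end of step (7) we have $\beta=0$, $Y_t=\mathcal{W}_1$, and
\[
\xi_j=c_0\,\delta R^{-3}(1-r)\,e^{-c(t_p-t_i)}\,b_j .
\]
In step (8) the function $E_j=e^{c(t-t_i)}B_j$ solves $D_0E_j+\Div_y(E_j\hat\vv)=0$. We test this equation with $\ell\circ Y_{t_{i+1}}\circ Y_t^{-1}$, whose gradient is at most $C_*q$. By \eqref{A3}, the velocity $\hat\vv$ changes the integral by at most $CTqr^{-5}K^{-1}\mathcal{U}=o(\mathcal{U})$. Using \eqref{A14}, \eqref{A12} and the definition \eqref{S7} of $\epsilon$, we obtain
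\begin{align}
\Big|\delta^{-1}\int B_j(t_{i+1})\,\ell\,\D y-4b_j\Big|&\le C_*C_1/\lambda+o(1), \label{A15}\\
\|B_j(t_{i+1})\|_y&\le C_*\delta\,(1+C_1/\lambda). \label{A16}
\end{align}
Choose $C_1$ to be twice the constant $C_*$ in \eqref{A16}. Then choose $\lambda\ge C_1$ so large that \eqref{S6} holds and that $C_*C_1/\lambda\le\frac12$ in \eqref{A15}.

During step (8), $\|B_j\|_y\le C\delta e^{cT_s}$. Hence $|B|_{-1}\le Cd\,\delta r^{5/2}L^{1/100}\le\delta r^{5/2}L$, and \eqref{A11} remains true up to $t_{i+1}$.

In $(H_{i+1})$ we take the functions $B_j(t_{i+1})$ as the new $S_j$, and $\zeta+S$ as the new $\zeta$. Because of the pause, \eqref{A4} gives $\|S(t_{i+1})\|_{L^2}\le Cd\,\delta r^{5/2}$. Together with \eqref{A11} and $\vv=\vw+\vV[S+B]$, this yields
\[
\|(\zeta+S,\vv,\tau)(t_{i+1})\|_{L^2}\le C\delta r^{5/2}\big(L^2e^{-\gamma T}+L\big)\le\delta r^{5/2}L^2
\]
for large $L$. Finally, the new $\zeta$ contributes $o(1)$ to $a^{i+1}_j$. Thus \eqref{A15} gives $|a_j^{i+1}-4b_j|\le1$, and in particular $|a_j^{i+1}|\le5$. This proves Proposition \ref{Pr2}.

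\section{Dimension of the attractor}
\label{L}

\subsection{Entire solutions with prescribed output}

Let $(\vc{f},Q)$ be the data of Section \ref{S}, without corrections. Let $\mathcal{K}$ be the set of entire regular solutions of mass $|\Omega|$ for which $\sup_t\XX(t)$ obeys the bound \eqref{A2} with $L=L_0$. By the Arzel\`a--Ascoli theorem, $\mathcal{K}$ is precompact in $\mathcal{T}$. Along a convergent sequence, $\nabla\vu$ and $\nabla\vt$ converge locally uniformly, by interpolation, and the highest derivatives converge weakly. We may therefore pass to the limit in the equations, and $\mathcal{K}$ is compact. It satisfies \eqref{M2} if $\ep_*,\ep_0$ are small and $L_0$ is large.

Fix $n\in\mathbb{Z}$. The output $\vc{a}=(a^n_j)_{j\le d_{n-1}}$ is a continuous function on $\mathcal{T}$. It depends only on the density at time $t_n$.

\begin{Lemma}\label{L4}
For every continuous map $\vc{h}:\mathcal{T}\to[-1,1]^{d_{n-1}}$ there is $X\in\mathcal{K}$ with $\vc{a}(X)=\vc{h}(X)$.
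\end{Lemma}

\begin{proof}
Let $i_0<n$. Consider arrays
\[
b=(b^i_j),\qquad i_0\le i<n,\quad 1\le j\le d_i,\quad |b_j^i|\le1 .
\]
Let $X^b\in\mathcal{T}$ be equal to $(1,\tvt,\vU)$ up to time $t_{i_0}$. Afterwards let it be the strong solution, with the correction \eqref{A1} given by $b^i$ in the cycles $i_0\le i<n$, and with no correction later.

Condition $(H_{i_0})$ holds trivially. By Propositions \ref{Pr1} and \ref{Pr2} and induction, $X^b$ exists for all times, obeys \eqref{A2}, depends continuously on $b$, and satisfies
\begin{equation}\label{L1e}
|a^{i+1}_j(X^b)-4b^i_j|\le1,\qquad i_0\le i<n,\quad j\le d_i .
\end{equation}
Recall that $d_{i+1}\le d_i$. Define the targets
\[
\hat b^{i+1}_j=
\begin{cases}
h_j(X^b)&\mbox{if }i+1=n,\\
b^{i+1}_j&\mbox{if }i+1<n\mbox{ and }j\le d_{i+1},\\
0&\mbox{otherwise}.
\end{cases}
\]
By \eqref{L1e}, the continuous map
\[
b^i_j\mapsto b^i_j+\tfrac14\big(\hat b^{i+1}_j-a^{i+1}_j(X^b)\big)
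\]
sends the cube of arrays into itself. By Brouwer's theorem it has a fixed point.

At the fixed point, $a^i_j=b^i_j$ for $i_0<i<n$ and $j\le d_i$. Hence all corrections \eqref{A1} vanish except the one in cycle $i_0$. Thus $X^b$ solves the original problem for $t\ge t_{i_0}+1$, and $\vc{a}(X^b)=\vc{h}(X^b)$. Now let $i_0\to-\infty$. By \eqref{A2}, a subsequence converges in $\mathcal{T}$ to some $X\in\mathcal{K}$, and $\vc{a}(X)=\vc{h}(X)$.
\end{proof}

\subsection{Proof of the main results}

Let $\pi$ be the identity of $\mathcal{T}$, or the evaluation at time $t_n$. We may also follow either map by the projection on $\vr$ or on $(\vr,\vu)$. In each case $\vc{a}$ factors through $\pi$, and we regard it as a function on the compact metrizable space $\mathcal{M}=\pi(\mathcal{K})$. Write $d=d_{n-1}$ and $I=[-1,1]^d$. By Tietze's theorem and Lemma \ref{L4}, every continuous map $\vc{h}:\mathcal{M}\to I$ coincides with $\vc{a}$ at some point. We claim that
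\begin{equation}\label{L2e}
\dim\mathcal{M}\ge d_{n-1}.
\end{equation}

Suppose not. Then $\mathcal{M}'=\vc{a}^{-1}(I)$ has dimension at most $d-1$. On such a space, every continuous map from a closed subset into the sphere $S^{d-1}$ extends to the whole space, see Hurewicz and Wallman \cite[Theorem VI 4]{HW}. So there is a continuous $\vc{a}':\mathcal{M}'\to\partial I$ that equals $\vc{a}$ on $\vc{a}^{-1}(\partial I)$. Extend $-\vc{a}'$ to a continuous map $\vc{h}:\mathcal{M}\to I$. A point where $\vc{a}=\vc{h}$ lies in $\mathcal{M}'$, and there $\vc{a}=-\vc{a}'\in\partial I$. Hence $\vc{a}'=\vc{a}$ at this point, so that $\vc{a}=-\vc{a}\in\partial I$. This is impossible, and \eqref{L2e} follows.

\begin{proof}[Proof of Theorem \ref{T1}]
Take $L_i=L_0$ for all $i$, with $L_0$ as large as we wish. The data are then periodic, with period $T_{\rm per}=2T\le C\log L_0$. The constants in \eqref{M0}, \eqref{M1} do not depend on $L_0$. By \eqref{L2e} with $n=0$,
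\[
\dim\mathcal{K}(0)\ge\lfloor L_0^{1/4}\rfloor\ge\exp(a_0T_{\rm per})
\]
for a suitable $a_0>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $L_i=L_0+\max\{-i,0\}$. By \eqref{L2e}, both $\dim\mathcal{K}$ and $\dim\mathcal{K}(t_n)$ are at least $\lfloor L_{n-1}^{1/4}\rfloor$, for every $n$. It remains to let $n\to-\infty$.
\end{proof}

The statements of Remark \ref{R1} follow in the same way from the other choices of $\pi$.

\end{document}
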